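# A short self-contained proof of Sun's supercongruences for $\sum_k\binom{2k}{k}^2(x/16)^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Z.-H. Sun's reflection supercongruence for $\sum_{k<p}\binom{2k}k^2(x/16)^k$ from the ratio of consecutive coefficients alone. We then evaluate the sum modulo $p^2$ at $x=\frac12,-1,2$. Earlier short proofs of these evaluations quote the supercongruences of Chowla–Dwork–Evans and Van Hamme. Here no supercongruence is quoted.

## 1. Statements and earlier proofs

Let $p=2n+1$ be an odd prime, and put
$$F(x)=\sum_{k=0}^{n}\binom{2k}{k}^2\frac{x^k}{16^k}=\sum_{k=0}^{n}\binom{-1/2}{k}^2x^k .$$
Since $p\mid\binom{2k}k$ for $n<k<p$, extending the sum to $k=p-1$ changes nothing modulo $p^2$.

The main theorem of Z.-H. Sun's paper [11] is the following.

**Theorem 1** ([11, Theorem 2.1]). *Coefficient by coefficient,*
$$F(1-x)\equiv(-1)^nF(x)\pmod{p^2}.$$

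At $x=0$ this is Rodriguez-Villegas's conjecture, first proved by Mortenson [9]. The other principal results of [11] are the following evaluations, conjectured by Z.-W. Sun. They concern the sums of $\binom{2k}k^2/M^k$ for $M=32,-16,8$.

**Theorem 2** ([11, Theorems 2.2 and 2.9]). *If $p\equiv3\pmod4$, then $F(\frac12)\equiv0\pmod{p^2}$. If $p=4m+1=a^2+b^2$ with $a\equiv1\pmod4$, then*
$$F(\tfrac12)\equiv 2a-\frac p{2a},\qquad F(-1)\equiv F(2)\equiv P_n(3)\equiv(-1)^m\Big(2a-\frac p{2a}\Big)\pmod{p^2},$$
*where $P_n$ is the Legendre polynomial.*

### Earlier proofs

The shortest earlier proofs of Theorem 1 that I know are those of Sun [11] and Tauraso [13]. Both have two ingredients. The first is the termwise congruence
$$\binom{n+k}{2k}\equiv\binom{2k}k(-16)^{-k}\pmod{p^2}.$$
The second is an exact identity: Murphy's formula and the parity of $P_n$ in [11], and a binomial transformation in [13]. Sun [12] later proved a one-parameter generalization using a three-term recurrence and induction.

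To evaluate $F(\frac12)$, both [11] and [13] quote the Chowla–Dwork–Evans congruence [3]:
$$\binom{2m}{m}\equiv\frac{2^{p-1}+1}{2}\Big(2a-\frac p{2a}\Big)\pmod{p^2}.\tag{CDE}$$
For this congruence see also [1, Theorem 9.4.3] and Pan's elementary proof [10].

To evaluate $F(-1)$, Sun quotes Van Hamme's congruence $P_n(3)^2\equiv4a^2-2p\pmod{p^2}$ [14], which already determines the answer up to sign. Coster and Van Hamme [4] use formal groups. Deines, Fuselier, Long, Swisher and Tu [5] use three specializations of Kummer's theorem, harmonic sums and the $p$-adic gamma function. Beukers [2] uses modular forms.

### What is new

The statements are known. The contribution is a simpler proof.

* **Theorem 1 needs neither the termwise congruence nor any summation identity.** Modulo $p^2$, the polynomial $F$ is, up to a scalar, the only solution of degree at most $n$ of a differential equation that is visibly symmetric (§2).
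* **A three-line lemma reduces the values at $\frac12,-1,2$ to one binomial coefficient** (§3). This removes the need for Van Hamme's theorem, Kummer's theorem, formal groups or modular forms.
* **That coefficient is computed directly** (§4), without harmonic sums, Fermat quotients or the $p$-adic gamma function. Thus (CDE) is a by-product rather than an input.

Several ingredients are classical. The use of the hypergeometric equation for $F$ modulo $p$ goes back to Igusa [6]. The substitution $z=4x(1-x)$ is Gauss's quadratic transformation, whose truncated form appears in Mao and Pan [8]. Comparing binomial coefficients with Jacobi sums is a standard method [1, Chapter 9]. I claim no priority for that method or for an elementary proof of (CDE); §4 is included so that no difficult step is left to a citation.

**Convention.** Unless stated otherwise, we compute in $R=\mathbb Z/p^2\mathbb Z$ or $R[x]$. Rational numbers with denominator prime to $p$ ("$p$-integral" numbers) are read in $R$.

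## 2. Proof of Theorem 1

The operator
$$Ly=\big(x(1-x)y'\big)'-\tfrac14y$$
commutes with the substitution $x\mapsto1-x$. Since $Lx^k=k^2x^{k-1}-(k+\frac12)^2x^k$, a polynomial $y=\sum y_kx^k\in R[x]$ satisfies $Ly=0$ exactly when
$$(k+1)^2y_{k+1}=(k+\tfrac12)^2y_k\qquad\text{for all }k\ge0.\tag{1}$$

The coefficients of $F$ satisfy (1). For $k<n$ this is the ratio of consecutive coefficients, and for $k=n$ it holds because $(n+\frac12)^2=p^2/4=0$. As $1,\dots,n$ are units, (1) determines $y_1,\dots,y_n$ from $y_0$. Hence
$$Ly=0\ \text{ and }\ \deg y\le n\quad\Longrightarrow\quad y=y(0)\,F.\tag{2}$$

In particular $F(1-x)=C\,F(x)$ for some $C\in R$. The leading coefficient $\binom{2n}n^2/16^n$ of $F$ is a unit, so comparing coefficients of $x^n$ gives $C=(-1)^n$. ∎

## 3. Proof of Theorem 2: reduction to one binomial coefficient

If $p\equiv3\pmod 4$, Theorem 1 gives $F(\frac12)=-F(\frac12)$, so $F(\frac12)=0$. In this section and the next, let $p=4m+1$, so that $n=2m$, and put
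$$B=\binom{-1/2}{m}=\frac1{(-4)^m}\binom{2m}m .$$
This is a unit of $R$. We write $[t^r]$ for the coefficient of $t^r$ in a formal power series.

**Lemma.** *Let $s$ be $p$-integral, with $s\equiv r\pmod p$ and $0\le r<p$. Let $\varepsilon=\pm1$ satisfy $\varepsilon^r=1$. Then, in $R$,*
$$\sum_{k=0}^r\varepsilon^k\binom sk^2=[t^r]\,(1+\varepsilon t)^s(1+t)^s .$$

*Proof.* Put $\beta_k=\binom sk$. Modulo $p$ we have $\beta_k\equiv\binom rk=\binom r{r-k}\equiv\beta_{r-k}$. So $(\beta_k-\beta_{r-k})^2=0$ in $R$, that is, $\beta_k^2+\beta_{r-k}^2=2\beta_k\beta_{r-k}$. Multiply by $\varepsilon^k=\varepsilon^{r-k}$, sum over $0\le k\le r$, and divide by $2$. ∎

**The values at $-1$ and $2$.** Theorem 1 and the Lemma with $(s,r,\varepsilon)=(-\frac12,2m,-1)$ give
$$F(2)=F(-1)=[t^{2m}](1-t^2)^{-1/2}=(-1)^mB.\tag{3}$$

**The value at $\frac12$.** Put $z=4x(1-x)$. From $x(1-x)(z^k)'=k(1-2x)z^k$ and $(1-2x)^2=1-z$ we get
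$$Lz^k=4\big(k^2z^{k-1}-(k+\tfrac14)^2z^k\big).$$
Let $G=\sum_{k=0}^m\binom{-1/4}k^2z^k$. Then $LG$ telescopes to a multiple of $(m+\frac14)^2=p^2/16=0$. As a polynomial in $x$, $G$ has degree at most $n$ and constant term $1$, so $G=F$ by (2).

At $x=\frac12$ we have $z=1$, and the Lemma with $(s,r,\varepsilon)=(-\frac14,m,1)$ gives
$$F(\tfrac12)=\sum_{k=0}^m\binom{-1/4}k^2=[t^m](1+t)^{-1/2}=B.\tag{4}$$

**The value $P_n(3)$.** The polynomial $y=P_n(1-2x)\in\mathbb Z[\frac12][x]$ has degree $n$ and $y(0)=1$. It satisfies Legendre's equation $(x(1-x)y')'+n(n+1)y=0$. Since $n(n+1)=(p^2-1)/4=-\frac14$ in $R$, (2) gives $y=F$. Hence $P_n(3)=F(-1)$.

It remains to prove that $B=2a-p/(2a)$.

## 4. Proof of Theorem 2: the value of $B$

The group $T=\{v\in R: v^{p-1}=1\}$ is cyclic of order $4m$, and reduction modulo $p$ identifies it with $\mathbb F_p^\times$. Fix a generator $g$, and define a complex character of order $4$ by $\chi(g^j)=i^{-j}$. Let $\phi$ be the Legendre symbol, and consider the Jacobi sum
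$$J=-\sum_{v\in\mathbb F_p^\times}\chi(v)\,\phi(1+v)\in\mathbb Z[i].$$

### 4.1. Two classical facts

We have
$$J\bar J=p,\qquad \operatorname{Re}J=a.\tag{5}$$
These are textbook facts (see [1] or [7, Chapters 8–9]). Here are their proofs, which take place in $\mathbb Z[i]$.

Writing the two summation variables as $tv$ and $v$ gives
$$J\bar J=\sum_{t\ne0}\chi(t)\sum_{v\ne0,-1}\phi\Big(\frac{1+tv}{1+v}\Big).$$
For $t=1$ the inner sum is $p-2$. For $t\neq1$ the fraction takes each value in $\mathbb F_p\setminus\{1,t\}$ once, so the inner sum is $-1-\phi(t)$. As $\chi$ and $\chi\phi$ are nontrivial,
$$J\bar J=p-\sum_{t\neq0}\chi(t)(1+\phi(t))=p.$$

Only the $2m$ squares $v$ contribute to $-\operatorname{Re}J$. The term $v=1$ is $\phi(2)=(-1)^m$, and the term $v=-1$ is $0$. The other squares form $m-1$ pairs $\{v,v^{-1}\}$, each contributing two equal terms $\pm1$. Thus
$$-\operatorname{Re}J\equiv(-1)^m+2(m-1)\equiv-1\pmod4 .$$
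The representation of $p$ as a sum of two squares is unique up to order and signs, so $\operatorname{Re}J=a$.

### 4.2. The image of $J$ in $R$ is $B$

Since $g^{2m}=-1$, there is a ring homomorphism $\rho:\mathbb Z[i]\to R$ with $\rho(i)=g^m$. It sends $\chi(v)$ to $v^{-m}$ for $v\in T$.

If $u\equiv e\pmod p$ with $e=\pm1$, then $3u-u^3=2e-(u-e)^2(u+2e)=2e$ in $R$. (This is the usual Newton step for a square root of $1$.) By Euler's criterion, therefore,
$$2\phi(1+v)=3(1+v)^{2m}-(1+v)^{6m}\qquad(v\in T),$$
where for $v=-1$ both sides vanish.

The sum $\sum_{v\in T}v^j$ equals $p-1$ if $4m\mid j$. Otherwise it is $0$, because it is annihilated by the unit $g^j-1$. So the binomial theorem and $\binom{6m}{5m}=\binom{6m}m$ give
$$2\rho(J)=(1-p)\left(3\binom{2m}m-2\binom{6m}m\right).\tag{6}$$

Now $\binom sm$ is a polynomial in $s$ with $p$-integral coefficients. Expanding it about $s=-\frac12$, we find $\delta\in pR$ such that $\binom{(jp-1)/2}{m}=B+j\delta$ for every integer $j$. Taking $j=1$ and $j=3$ gives
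$$\binom{2m}m=B+\delta,\qquad 2\binom{6m}m=\frac{10m+2}{6m+1}\binom{6m+1}m=(1-2p)(B+3\delta),$$
where we used $\frac{10m+2}{6m+1}=\frac{1-5p}{1-3p}=1-2p$. Since $p\delta=0$, the unknown $\delta$ cancels in (6):
$$2\rho(J)=(1-p)(2B+2pB)=2B .$$

### 4.3. Conclusion

By (5), $J^2-2aJ+p=0$. Applying $\rho$ and dividing by the unit $B$ gives $B=2a-p/B$. In particular $B\equiv2a\pmod p$, so $p/B=p/(2a)$ in $R$. Therefore
$$B=2a-\frac p{2a}.$$
Together with §3, this proves Theorem 2. ∎

*Remark.* Put $w=(-4)^m$. Then $w\equiv(-1)^m\phi(2)=1\pmod p$, so $(w-1)^2=0$ and $w=(1+2^{p-1})/2$ in $R$. Since $\binom{2m}m=wB$, we have also proved (CDE).

## 5. The same argument proves the general reflection theorem

This section is not needed above. It shows that §2 also replaces the induction in [12].

**Theorem 3** (Z.-H. Sun [12]). *Let $\alpha$ be $p$-integral, with $\alpha\equiv r\pmod p$ and $0\le r<p$. Put $c_k=\binom\alpha k\binom{-1-\alpha}k$ and $F_\alpha(x)=\sum_{k<p}c_kx^k$. Then $F_\alpha(1-x)\equiv(-1)^rF_\alpha(x)\pmod{p^2}$.*

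*Proof.* The equation $(x(1-x)y')'+\alpha(\alpha+1)y=0$ is invariant under $x\mapsto1-x$. It says that
$$(k+1)^2y_{k+1}=(k-\alpha)(k+1+\alpha)y_k\qquad(k\ge0).$$
The polynomial $F_\alpha$ is a solution in $R[x]$. Indeed, at $k=p-1$ the right side is $p^2c_p=0$, because binomial coefficients with $p$-integral upper entry are $p$-integral.

A solution of degree less than $p$ is determined by its constant term, so $F_\alpha(1-x)=CF_\alpha(x)$ for some $C\in R$. Reflecting twice gives $C^2=1$, and hence $C=\pm1$ since $p$ is odd.

Modulo $p$ we have $c_k\equiv\binom rk\binom{p-1-r}k$ for $k<p$. So the reduction of $F_\alpha$ has degree $\min(r,p-1-r)$, which has the same parity as $r$. Comparing leading coefficients modulo $p$ gives $C=(-1)^r$. ∎
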